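\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{question}[thm]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title[Path-connected escaping sets]{Non-criniferous entire functions with path-connected escaping sets}
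\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An entire function has the \emph{strong Eremenko property} if each escaping point is joined to infinity by a curve of escaping points. Pardo-Sim\'on and Rempe proved that a function of disjoint type with this property is \emph{criniferous}: every escaping orbit eventually lies on a Devaney hair. Bergweiler and Rempe asked whether this holds throughout the Eremenko--Lyubich class. We show that it does not. Our example has two singular values, and neither of them escapes. Its escaping set is a path-connected spider's web, but the function is not criniferous and does not even have the uniform Eremenko property. It follows that the strong Eremenko property is not determined by the dynamics near infinity. The proof hides a critical value behind the folds of a Julia continuum, and then builds paths out of preimages of these folds.
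\end{abstract}

\maketitle

\section{Introduction}

The \emph{escaping set} of a transcendental entire function $f$ is
\[ I(f):=\{z\in\C\colon f^n(z)\to\infty\}. \]
Curves in this set first appear in Fatou's memoir of 1926 \cite{Fat26}. In 1989, Eremenko \cite{Ere89} asked whether every connected component of $I(f)$ is unbounded, and whether in fact each point of $I(f)$ is joined to $\infty$ by a curve in $I(f)$. A function for which such curves exist has the \emph{strong Eremenko property}. In general both questions have negative answers; see \cite{MRW25} for the first and \cite{RRRS11} for the second.

The strong Eremenko property does hold for many functions in the \emph{Eremenko--Lyubich class} $\B$, which consists of the transcendental entire functions whose set $S(f)$ of singular values is bounded. Rottenfu{\ss}er, R\"uckert, Rempe and Schleicher \cite{RRRS11} proved it for all $f\in\B$ of finite order and for compositions of such maps; see also \cite{Bar07}. Their proof shows that these functions are \emph{criniferous}, in the terminology of \cite{BR20}. This means that, for every $z\in I(f)$ and all large $n$, there are arcs $\gamma_n$ from $f^n(z)$ to $\infty$ such that $f$ maps $\gamma_n$ injectively onto $\gamma_{n+1}$ and $\gamma_n\to\infty$ uniformly. The arcs $\gamma_n$ are known as \emph{ray tails}, or tails of Devaney hairs.

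Pulling back ray tails shows that a criniferous function has the strong Eremenko property. It also has the \emph{uniform Eremenko property}: every escaping point lies in an unbounded connected set on which $f^n\to\infty$ uniformly. Pardo-Sim\'on and Rempe \cite[Theorem~1.2]{PSR22} found a converse for functions of \emph{disjoint type}, that is, hyperbolic functions with connected Fatou set. Such a function is criniferous as soon as it has the strong Eremenko property. In their survey of the escaping set, Bergweiler and Rempe \cite[\S7]{BR25} ask whether the dynamical hypothesis can be dropped: \emph{is every $f\in\B$ with the strong Eremenko property criniferous?}

The answer is no. Recall that a connected set is a \emph{spider's web} if it contains the boundaries of an increasing sequence of bounded simply connected domains that exhaust the plane.

\begin{thm}\label{thm:main}
There is a transcendental entire function $f$ with exactly two critical values and no finite asymptotic values such that:
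\begin{enumerate}[(a)]
\item $f$ has the strong Eremenko property, and $I(f)$ is a path-connected spider's web;
\item $f$ is not criniferous and does not have the uniform Eremenko property;
\item no singular value of $f$ belongs to $I(f)$.
\end{enumerate}
\end{thm}

For $f\in\B$ and $\lambda\neq0$, the maps $f$ and $\lambda f$ are conjugate on suitable sets of points whose orbits stay close to $\infty$ \cite{Rem09}. As a result, being criniferous and having the uniform Eremenko property both pass from $f$ to $\lambda f$. Since $\lambda f$ is of disjoint type for small $\lambda$, Theorem~\ref{thm:main} and \cite[Theorem~1.2]{PSR22} together show that the strong Eremenko property does \emph{not} pass from $f$ to $\lambda f$.

Spiders' webs in the class $\B$ were first found by Rempe \cite{Rem24}, who showed that $I(\cosh)$ is one. The critical values of $\cosh$ escape, so that its hairs branch at critical points. By (c), there are no critical points in the escaping set of our example. Their role is taken by long folded arcs that pass between the two critical values.

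To describe this mechanism, we need some terminology. A function has \emph{bounded criticality} if it has no finite asymptotic values and its local degrees are bounded. Following \cite[Definition~1.2]{Rem16}, $f$ has \emph{bounded slope} if $f\to\infty$ along some curve on which a continuous argument satisfies $\arg z=O(\log|z|)$. We write $D_M$ for the disc of radius $M$ about $0$.

\begin{defn}[Shielded critical values]\label{defn:shielded}
Let $\NN$ be the class of transcendental entire functions $f$ of bounded slope and bounded criticality such that $f(0)=f'(0)=0$ and $S(f)=\{0,v\}$ for some $v\neq0$.

The critical value $v$ is \emph{shielded} if there is $N\geq1$ with the following property. For every $M>|v|$, some crosscut $\ell\subset I(f)$ of $D_M$ separates $v$ from $0$ and satisfies $|f^n(z)|>|v|$ for all $z\in\ell$ and $n\geq N$.
\end{defn}

\begin{thm}[Shielding implies path-connectedness]\label{thm:criterion}
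Suppose that the non-zero critical value of $f\in\NN$ is shielded. Then $f$ has the strong Eremenko property, and $I(f)$ is a path-connected spider's web.
\end{thm}

If $C$ is a component of the Julia set of a disjoint-type function, then $C\cup\{\infty\}$ is called a \emph{Julia continuum}. Rempe \cite{Rem16} showed that the Knaster bucket-handle occurs as a Julia continuum. For a disjoint-type function, such a continuum rules out the strong Eremenko property. Elsewhere in the same parameter space, it has the opposite effect.

\begin{thm}[Shielded parameters]\label{thm:parameters}
Let $g\in\NN$ with $S(g)=\{0,1\}$, and set $f_\lambda:=\lambda g$. Suppose that, for all small $\lambda\neq0$, some Julia continuum of $f_\lambda$ is a bucket-handle. Let $\Lambda$ be the set of parameters $\lambda\neq0$ for which the critical value $\lambda$ of $f_\lambda$ is shielded, has an unbounded orbit, and does not escape.

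Then $\Lambda\neq\emptyset$. Moreover, $\overline{\Lambda}$ contains every non-zero parameter at which the family of functions $\lambda\mapsto f_\lambda^n(\lambda)$, $n\geq0$, is not normal.
\end{thm}

Two questions are left open by these results.

\begin{question}
Suppose that $f$ has bounded postsingular set and the strong Eremenko property. Must $f$ be criniferous?
\end{question}

\begin{question}
Can $f\in\B$ have the strong Eremenko property without having any ray tails?
\end{question}

\subsection*{Structure of the article and comments on the proofs}
Section~\ref{sec:prelim} collects background and states the results that we quote. In Section~\ref{sec:paths} we prove Theorem~\ref{thm:criterion}. We start with an arbitrary curve and modify it infinitely often. Whenever an image of the curve comes close to the singular values, we reroute it along a shielding crosscut. Each point of the limit curve either is eventually mapped to one of these crosscuts, or is pushed to infinity by the modifications.

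Section~\ref{sec:hidden} produces a non-escaping point that is hidden behind arbitrarily long folds. The idea comes from \cite{PSR22}. There, folds in one part of the Julia set are copied to all scales by pulling back their $2\pi i\Z$-translates, and this is combined with Baire's theorem \cite[\S3 and \S5]{PSR22}; hooked hairs are also used to cut off a point from the Fatou set \cite[\S7.1]{PSR22}. In that paper the folds are obstructions to the existence of arcs or accesses, whereas here they become the building blocks of paths. In Section~\ref{sec:final}, we move the critical orbit onto the hidden point and deduce Theorems~\ref{thm:parameters} and~\ref{thm:main}.

\subsection*{Basic notation}
The Julia set of $f$ is $J(f)$; recall that $I(f)\subset J(f)$ for $f\in\B$ \cite{EL92}. The right half-plane is $\HH$, and $D(a,r)$ is the open disc with centre $a$ and radius $r$. A \emph{sector} is a set $\{w\colon|\im w|\leq K\re w\}$ with $K>0$. For a curve $\sigma$ in $\C\setminus\{0\}$, we let $\|\sigma\|$ be the Euclidean diameter of a continuous logarithm of $\sigma$. A \emph{crosscut} of a Jordan domain $D$ is a compact arc $\ell$ that has its endpoints on $\partial D$ and otherwise lies in $D$. It \emph{separates} two points if they belong to different components of $D\setminus\ell$.

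\section{Preliminaries}\label{sec:prelim}

\subsection*{The logarithmic change of variable}
Every $f\in\NN$ can be written as $f=e^\kappa g$, where $g\in\NN$, $S(g)=\{0,1\}$ and $e^\kappa=v$. Let $\Psi$ be the family of all holomorphic $\psi\colon\HH\to\C$ with $g(\exp\psi(w))=\exp w$. For each $\psi\in\Psi$, the map $\exp\circ\,\psi$ is injective, and
\begin{equation}\label{eq:EL}
|\psi'(w)|\leq\frac{4\pi}{\re w}
\end{equation}
by \cite[\S2]{EL92}. Two members of $\Psi$ that agree at a point coincide. Set
\[ \rho:=2|\re\kappa|+16\pi+2\qquad\text{and}\qquad P:=\{w\colon\re w\geq\rho\}. \]
We call the maps $\chi(w)=\psi(w-\kappa)$, $\psi\in\Psi$, the \emph{logarithmic branches} of $f^{-1}$. They satisfy
\begin{equation}\label{eq:contraction}
|\chi'(w)|\leq\frac{8\pi}{\re w}\leq\frac12\qquad\text{for }w\in P.
\end{equation}
If $\sigma$ is a curve with $|f\circ\sigma|\geq e^\rho$, then any continuous logarithms of $\sigma$ and $f\circ\sigma$ are related by a single logarithmic branch.

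The components of $\T:=\{w\colon|g(e^w)|>2\}$ are called \emph{tracts}. Fix a $2\pi i$-periodic holomorphic function $G$ on $\T$ with $\exp\circ\,G=g\circ\exp$. For each tract $T$, it extends to a homeomorphism from $\overline T$ onto $\{\re w\geq\log2\}$, whose inverse is the restriction of some $\psi_T\in\Psi$. For every real $x$, the sets $\overline T\cap\{\re w\leq x\}$ are compact, and up to translation by $2\pi i\Z$ only finitely many of them are non-empty; see \cite[\S3]{Rem16}. The next statement is \cite[Lemma~2.8]{PSR22}, applied to $G-\log2$.

\begin{lem}\label{lem:translates}
There is a constant $D_0$ such that the following holds. If $T$ is a tract, $z\in T$ and $2\leq\re w<\re G(z)$, then $|\psi_T(w+2\pi im)-z|\leq D_0$ for some $m\in\Z$.
\end{lem}

\subsection*{Disjoint-type functions}
Two entire functions are \emph{affinely equivalent} if they differ by pre- and post-composition with invertible affine maps.

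\begin{thm}[{\cite[Theorems~1.1 and~3.1, Appendix~A]{Rem09}}]\label{thm:rigidity}
\leavevmode
\begin{enumerate}[(a)]
\item Affinely equivalent functions of disjoint type are conjugate on their Julia sets, by a homeomorphism of the plane.
\item Let $f\in\B$ and $\lambda\neq0$. Then $f$ is criniferous if and only if $\lambda f$ is. The same holds for the uniform Eremenko property.
\end{enumerate}
\end{thm}

We use the following properties of the bucket-handle; see \cite{Nad92}. Its proper subcontinua are points or arcs. Every point but one, the \emph{endpoint}, is an interior point of some arc. Finally, it has uncountably many composants, which are dense and pairwise disjoint. (The composant of a point is the union of all proper subcontinua containing it.)

\begin{thm}[Bucket-handles in Julia sets]\label{thm:bucket}
\leavevmode
\begin{enumerate}[(a)]
\item If a Julia continuum $C\cup\{\infty\}$ is a bucket-handle, then its endpoint is $\infty$ and all points of $C$ escape.
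\item There is a disjoint-type function $g_0$ of bounded slope and bounded criticality, with exactly two critical values, that has such a Julia continuum. One can arrange that $g_0^n$ does not tend to infinity uniformly on $C$.
\end{enumerate}
\end{thm}

These results are due to Rempe. Part (a) follows from \cite[Theorems~1.4 and~2.3]{Rem16}. Part (b) is \cite[Theorems~1.3 and~2.11]{Rem16}; for its last sentence, see the discussion after \cite[Theorem~2.3]{Rem16}.

\subsection*{Lifting and separation}
Let $f\in\NN$, and let $d$ bound its local degrees. If a simply connected domain $U\subsetneq\C$ contains at most one singular value, then every component of $f^{-1}(U)$ is simply connected. Since there are no asymptotic values, it is mapped onto $U$ like $z\mapsto z^k$ on the unit disc, where $k\leq d$ and the singular value, if present, corresponds to the origin.

An arc from a point $a$ to $\infty$ can be lifted under any non-constant entire function, starting at any preimage of $a$, to an arc that tends to $\infty$. (Take a maximal lift, making an arbitrary choice at each critical point.)

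\begin{lem}\label{lem:crosscut}
Let $h$ be a non-constant entire function, and let $A$ be a crosscut of a Jordan domain $D$ with $A\cap S(h)=\emptyset$. Suppose that $h(\overline{D_M})\subset D$, that $a,b\in D_M$, and that $A$ separates $h(a)$ from $h(b)$. Then $h^{-1}(A)$ contains a crosscut of $D_M$ that separates $a$ from $b$.
\end{lem}
\begin{proof}
The relatively closed set $h^{-1}(A)\cap D_M$ separates $a$ from $b$ in $D_M$. Hence so does one of its components \cite[Chapter~V]{New51}. Each component of $h^{-1}(A)$ is an arc that is mapped homeomorphically onto $A$, so its endpoints lie outside $\overline{D_M}$. Thus the closure of the separating component is a crosscut.
\end{proof}

\begin{obs}\label{obs:slope}
Let $X$ be an unbounded connected subset of a sector. Then there is $r>1$ with the following property. If $Y\subset\{|z|>r\}\setminus\exp(X)$ is path-connected and $L$ is a continuous logarithm on $Y$, then $L(Y)$ lies in a sector.
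\end{obs}
\begin{proof}
Let $\Sigma\supset X$ be a sector, and choose $r>e$ such that $X$ has a point of real part less than $\log r$. Fix $w_0\in L(Y)$, and $j\in\Z$ such that $w_0$ lies below $\Sigma+2\pi ij$. Suppose that some $w_1\in L(Y)$ lies above $\Sigma+2\pi ij$. Join $w_0$ to $w_1$ in $L(Y)$, and add the vertical half-lines going down from $w_0$ and up from $w_1$. The resulting curve avoids $X+2\pi ij$ and separates two points of this set, which is impossible. This bounds $\im L$ from above, and the lower bound is analogous.
\end{proof}

\section{Shielded critical values imply path-connectedness}\label{sec:paths}

Throughout this section, $f\in\NN$ has a shielded critical value $v$. We will show that curves near infinity can be deformed into the escaping set.

\begin{prop}\label{prop:deform}
There is $R_*>1$ with the following property. Let $R_0\geq R_*$, and let $\alpha$ be a curve in $\{|z|\geq R_0\}$ whose endpoints are escaping points with orbits in $\{|z|\geq R_0\}$. Then $\alpha$ is homotopic in $\C\setminus\{0\}$, with fixed endpoints, to a curve in $I(f)\cap\{|z|\geq\sqrt{R_0}\}$.
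\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}, using Proposition~\ref{prop:deform}]
Let $I_*$ be the set of escaping points whose orbits lie in $\{|z|\geq R_*\}$. By the proposition, $I_*$ is contained in a single path-component of $I(f)$.

Let $z\in I_*$, and set $r_n:=\min_{k\geq n}|f^k(z)|$, so that $r_n\to\infty$. The proposition joins $f^n(z)$ to $f^{n+1}(z)$ by a curve in $I(f)\cap\{|z|\geq\sqrt{r_n}\}$. Together, these curves connect $z$ to $\infty$, so $I(f)$ contains an arc from $z$ to $\infty$. The proposition also gives a closed curve $\Gamma_n\subset I(f)\cap\{|z|\geq\sqrt{r_n}\}$ that passes through $f^n(z)$ and winds once around $0$.

Every $\zeta\in I(f)$ has an iterate in $I_*$. Lifting an arc from this iterate to $\infty$, we obtain an arc in $I(f)$ from $\zeta$ to $\infty$. So $f$ has the strong Eremenko property. This arc meets $\Gamma_n$ for large $n$, and hence $I(f)$ is path-connected. The components of $\C\setminus\Gamma_n$ containing $0$ are bounded and simply connected, and a subsequence of them increases to $\C$. Thus $I(f)$ is a spider's web.
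\end{proof}

We turn to the proof of the proposition. With $N$ as in Definition~\ref{defn:shielded}, the shielding crosscuts lie in the forward-invariant set
\[ \E:=\{z\in I(f)\colon|f^n(z)|>|v|\text{ for all }n\geq N\}. \]
They may be very complicated. However, they all avoid one slit, and this will be enough to control their preimages.

\begin{lem}\label{lem:slit}
There is an arc $Z$ from $0$ to $\infty$ such that $W:=\C\setminus Z$ contains $\E$. Moreover, $Z$ can be chosen so that $W$ contains a simply connected domain $W_\infty$ with the following properties: $W\setminus W_\infty$ is bounded, and a branch $L$ of the logarithm on $W$ maps $W_\infty$ into the intersection of $P$ with a sector.
\end{lem}
\begin{proof}
Let us call an arc from $0$ to $\infty$ \emph{good} if some terminal piece has a continuous logarithm that lies in a sector. For a good arc $Z$, the domain $W_\infty$ exists. Indeed, take a homeomorphism of the plane that maps $[0,\infty)$ onto $Z$, let $W_\infty$ be the image of $\C\setminus(\overline{D_r}\cup[0,\infty))$ for large $r$, and apply Observation~\ref{obs:slope}.

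The preimage of the segment $[0,v]$ is a locally finite graph. It has no bounded components, because all its complementary components are simply connected. So it contains an arc $Z_1$ from $0$ to $\infty$. The curve in the definition of bounded slope is eventually disjoint from $Z_1$. By Observation~\ref{obs:slope}, $Z_1$ is good.

Let $Z$ be a lift of $Z_1$ under $f^{N-1}$, starting at $0$. Then $f^N(Z)\subset[0,v]$, so $Z\cap\E=\emptyset$. For every large $r$, there is an unbounded connected set $X$ on which $|f^n|\geq r$ for all $n\geq0$ \cite[Theorem~1.1]{RS12}. This set avoids both $Z_1$ and $Z$. By the first paragraph, applied to $Z_1$, it has a continuous logarithm that lies in a sector. So $Z$ is good, again by Observation~\ref{obs:slope}.
\end{proof}

\begin{lem}\label{lem:size}
There are constants $C_1$ and $r_1$ such that the following holds for every $r\geq r_1$ and every curve $\sigma$ with $f(\sigma)\subset\E$.
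\begin{enumerate}[(a)]
\item If $|f\circ\sigma|\leq r^2$, then $\|\sigma\|\leq C_1\log\log r$.
\item If $r\leq|f\circ\sigma|\leq r^2$, then $\|\sigma\|\leq C_1$.
\end{enumerate}
\end{lem}
\begin{proof}
The curve $\sigma$ lies in a component $V$ of $f^{-1}(W)$. This domain is simply connected, omits $0$, and is mapped onto $W$ with degree at most $d$. Fix a logarithm on $V$.

The set $V\cap f^{-1}(W_\infty)$ has at most $d$ components. On each of them, $\log=\chi\circ L\circ f$ for some logarithmic branch $\chi$. Let $K$ be the constant of the sector in Lemma~\ref{lem:slit}. For $\rho\leq s\leq t$, integrating \eqref{eq:contraction} along vertical segments and the real axis gives
\begin{equation}\label{eq:sector}
\operatorname{diam}\chi\bigl(\{s\leq\re w\leq t,\ |\im w|\leq K\re w\}\bigr)\leq8\pi\Bigl(2K+\log\frac ts\Bigr).
\end{equation}
Taking $s=\log r$ and $t=2\log r$ proves (b).

For (a), choose $\eps>0$ with $2\eps<\dist(0,J(f))$. Let $a\in J(f)$, and let $U'$ be a component of $f^{-1}(D(a,2\eps))$. Then $U'$ is simply connected, omits $0$, and is mapped with degree at most $d$. Hence each component $U\subset U'$ of $f^{-1}(D(a,\eps))$ has hyperbolic diameter at most $C(d)$ in $U'$; compare \cite[Lemma~2.2]{CJY94}. By Koebe's theorem, the hyperbolic density of $U'$ is at least $1/(2|z|)$. So $\log U$ has diameter at most $2C(d)$.

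Since $Z$ is an arc, the bounded set $J(f)\cap(W\setminus W_\infty)$ can be covered by finitely many connected open subsets of $W$, each of which meets $J(f)$ and has diameter less than $\eps$. The preimage in $V$ of such a set has at most $d$ components. Therefore $\log\sigma$ is covered by a fixed number of sets of diameter at most $2C(d)$, together with at most $d$ sets as in \eqref{eq:sector}, where $s=\rho$ and $t=2\log r$. As $\log\sigma$ is connected, its diameter is at most the sum of these diameters.
\end{proof}

The points at which we enter and leave a crosscut must never return to the vicinity of the singular values. They will be chosen in
\[ I_R:=\{z\colon|f^n(z)|\geq R+n\text{ for all }n\geq0\}. \]
Call a curve \emph{$R$-wide} if it lies in $\{|z|\geq R\}$ and the ratio of its largest and smallest modulus is at least $R$. The following is an analogue of \cite[Lemma~5.5]{PSR22}.

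\begin{lem}\label{lem:wide}
For sufficiently large $R$, every $R$-wide curve $\sigma\subset\E$ meets $I_R$.
\end{lem}
\begin{proof}
We claim that $f\circ\sigma$ has an $(R+1)$-wide sub-curve. Suppose otherwise, and let $r$ be the smallest modulus on $f\circ\sigma$. If $r\leq R+1$, then $|f\circ\sigma|\leq(R+1)^2$. If $r>R+1$, then $r\leq|f\circ\sigma|\leq r^2$. In both cases, Lemma~\ref{lem:size} gives
\[ \log R\leq\|\sigma\|\leq C_1\log\log(R+1), \]
which is false for large $R$.

By induction, there are nested compact parameter intervals $J_n$ such that $f^n\circ\sigma|_{J_n}$ is $(R+n)$-wide. Any parameter in their intersection gives a point of $I_R$.
\end{proof}

We can now describe a single rerouting step.

\begin{lem}[Detours]\label{lem:detour}
There is a constant $C_2$ such that the following holds for all sufficiently large $R$. Let $J$ be a non-degenerate compact interval and let $\beta=\exp\circ\,w$, where $w\colon J\to\C$ is continuous. Suppose that $|\beta|\geq R-1$ on $J$ and $|f\circ\beta|\geq R$ on $\partial J$.

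Then there is a continuous $\tilde w\colon J\to\C$, with $\tilde w=w$ on $\partial J$ and
\[ |\tilde w-w|\leq C_2\log\log R, \]
and there are finitely many disjoint open intervals in $J$, called \emph{bridges}, such that $\tilde\beta:=\exp\circ\,\tilde w$ has the following properties.
\begin{enumerate}[(a)]
\item $f\circ\tilde\beta$ maps each bridge into $I(f)$, and its endpoints into $I_R$.
\item Outside the bridges, $|f\circ\tilde\beta|\geq R$.
\end{enumerate}
\end{lem}
\begin{proof}
Set $M:=R^2$, and let $\ell\subset\E$ be a crosscut of $D_M$ that separates $0$ from $v$. It meets the segment $[0,v]\subset D_R$. The two pieces of $\ell$ that run from an endpoint to the first point of modulus $R$ are $R$-wide. By Lemma~\ref{lem:wide}, they contain points $a$ and $b$ of $I_R$, respectively. Let $A$ be the sub-arc of $\ell$ between $a$ and $b$. Then $\ell\setminus A\subset\{|z|\geq R\}$.

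The two components of $D_M\setminus\ell$ are Jordan domains. Each contains one singular value and has none on its boundary. We call the components of their preimages \emph{tiles}. The tiles form a locally finite family of disjoint Jordan domains, and each contains exactly one point of $f^{-1}(S(f))$. The boundary of a tile $Q$ consists of at most $d$ lifts of $\ell$ and at most $d$ lifts of an arc of $\partial D_M$. By Lemma~\ref{lem:size} and \eqref{eq:contraction},
\begin{equation}\label{eq:tile}
\|\partial Q\|\leq d\,(C_1\log\log R+\pi).
\end{equation}
If $0\notin Q$, then the same bound holds for the diameter of $\log\overline Q$. The tile containing $0$ omits all other zeros of $f$, and such zeros exist because $0$ is not an asymptotic value. So its boundary meets a disc that is independent of $R$. By \eqref{eq:tile}, this tile lies in $D_{\sqrt R}$ when $R$ is large.

We modify $\beta$ in three steps.

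\smallskip\noindent
\emph{Step 1.} Changing $w$ by less than $1$, we may assume that $\beta$ is constant near both ends of $J$. Suppose that an endpoint $z$ of $\beta$ has $|f(z)|<M$. We use the corresponding interval of constancy to run along the lift, starting at $z$, of the radial segment from $f(z)$ to $\partial D_M$, and then back to $z$. By \eqref{eq:contraction}, this changes $w$ by at most $8\pi\log2$.

There is now a compact interval $J'\subset J$ such that $|f\circ\beta|\geq M$ on $\partial J'$ and $|f\circ\beta|\geq R$ on $J\setminus J'$. After a small perturbation in the interior of $J'$, the curve also avoids the discrete set $f^{-1}(S(f))$. For large $R$, it still avoids the closure of the tile containing $0$.

\smallskip\noindent
\emph{Step 2.} For each tile $Q$, choose a retraction of $\overline Q\setminus f^{-1}(S(f))$ onto $\partial Q$. Extended by the identity outside the tiles, these define a continuous map on $\C\setminus f^{-1}(S(f))$. Apply it to $\beta|_{J'}$, and change $w$ accordingly, using a branch of the logarithm on each closed tile. The ends of $\beta|_{J'}$ do not move, and the change in $w$ is bounded by \eqref{eq:tile}. Afterwards,
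\[ f(\beta(J'))\subset\ell\cup\{|z|\geq M\}. \]

\smallskip\noindent
\emph{Step 3.} The parameters $t\in J'$ with $f(\beta(t))\in A\setminus\{a,b\}$ form a union of disjoint open intervals. On the closure of each, $\beta$ stays in a single lift of $A$. By uniform continuity, only finitely many of these intervals have one end mapped to $a$ and the other to $b$. These are the bridges.

On each of the remaining intervals, $\beta$ and $w$ take the same value at both ends, and we replace them by these constants. The result is continuous, and $w$ changes by at most $C_1\log\log R$ by Lemma~\ref{lem:size}. Now (a) and (b) hold.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:deform}]
Choose $R_*\geq e^{2\rho}$ so large that, for all $R\geq R_*$, Lemma~\ref{lem:detour} applies and
\begin{equation}\label{eq:Rstar}
\sum_{i=0}^\infty2^{-i}C_2\log\log(R+i+1)\leq\tfrac12\log R.
\end{equation}
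Let $\alpha\colon[0,1]\to\C$ and $R_0$ be as in the statement. Let $m_k$ be the smallest modulus of $f^n(\alpha(0))$ and $f^n(\alpha(1))$ over all $n\geq k$, and define
\[ R_{k+1}:=\min(R_k+1,m_{k+1}),\qquad\eps_k:=C_2\log\log R_{k+1}. \]
Then $R_k\leq R_{k+1}\leq R_k+1$ and $R_k\to\infty$. By \eqref{eq:Rstar},
\begin{equation}\label{eq:budget}
\log R_j-\sum_{i=j}^\infty2^{j-i}\eps_i\geq\tfrac12\log R_j\geq\rho\qquad\text{for all }j\geq0.
\end{equation}

We construct curves $\alpha_k\colon[0,1]\to\C\setminus\{0\}$ and a decreasing sequence of sets $K_k\subset[0,1]$, each a finite union of disjoint non-degenerate compact intervals, such that:
\begin{enumerate}[(i)]
\item $\alpha_k(t)\in I(f)$ for $t\notin K_k$;
\item if $t$ is an endpoint of a component of $K_k$, then $|f^n(\alpha_k(t))|\geq R_n$ for all $n\geq k$;
\item if $t\in K_k$ and $0\leq j\leq k$, then
\[ \log|f^j(\alpha_k(t))|\geq\log R_j-\sum_{i=j}^{k-1}2^{j-i}\eps_i. \]
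\end{enumerate}
We begin with $\alpha_0:=\alpha$ and $K_0:=[0,1]$.

Suppose that $\alpha_k$ and $K_k$ have been defined, and let $J$ be a component of $K_k$. For $0\leq j\leq k$, choose a continuous logarithm $w_j$ of $f^j\circ\alpha_k|_J$. By (iii) and \eqref{eq:budget}, these take values in $P$. Hence $w_j=\chi_j\circ w_{j+1}$ for $j<k$, where the $\chi_j$ are logarithmic branches. By (ii) and (iii), Lemma~\ref{lem:detour} applies to $w_k$ with $R=R_{k+1}$. Let $\tilde w_k$ be the resulting curve, and set $\tilde w_j:=\chi_j\circ\tilde w_{j+1}$ for $j=k-1,\dots,0$. A downward induction using \eqref{eq:contraction}, (iii) and \eqref{eq:budget} shows that $\tilde w_j$ takes values in $P$ and
\begin{equation}\label{eq:step}
|\tilde w_j-w_j|\leq2^{j-k}\eps_k.
\end{equation}
Moreover, $\tilde w_j=w_j$ on $\partial J$.

Set $\alpha_{k+1}:=\exp\circ\,\tilde w_0$ on each $J$, and $\alpha_{k+1}:=\alpha_k$ elsewhere. Obtain $K_{k+1}$ from $K_k$ by deleting all bridges, and then any isolated points; the latter are endpoints of bridges. Property (i) follows from Lemma~\ref{lem:detour}(a). So does (ii), because $R_{k+1}+n\geq R_{k+1+n}$. Property (iii) follows from \eqref{eq:step} for $j\leq k$, and from Lemma~\ref{lem:detour}(b) for $j=k+1$. This completes the construction.

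By \eqref{eq:step} with $j=0$, suitable continuous logarithms of the $\alpha_k$ have common endpoints and converge uniformly. Hence $\alpha_k$ converges to a curve $\alpha_\infty$ that is homotopic to $\alpha$ in $\C\setminus\{0\}$, and $|\alpha_\infty|\geq\sqrt{R_0}$ by \eqref{eq:budget}. If $t\notin K_k$ for some $k$, then $\alpha_\infty(t)=\alpha_k(t)\in I(f)$. Otherwise, (iii) and \eqref{eq:budget} give $|f^j(\alpha_\infty(t))|\geq\sqrt{R_j}$ for every $j$. So $\alpha_\infty(t)\in I(f)$ in this case too.
\end{proof}

\section{A non-escaping point hidden behind folds}\label{sec:hidden}

In this section, $g$ satisfies the hypotheses of Theorem~\ref{thm:parameters}, $\kappa\in\C$ is arbitrary, and $f=e^\kappa g$. With $\rho$ as in Section~\ref{sec:prelim}, set
\[ Y:=\{z\in\C\colon|f^n(z)|\geq e^\rho\text{ for all }n\geq0\}. \]

\begin{prop}\label{prop:hidden}
There is a point $y\in Y\setminus I(f)$ with unbounded orbit such that, for arbitrarily large $M$, some crosscut of $D_M$ contained in $Y\cap I(f)$ separates $y$ from $0$.
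\end{prop}

We first show that, however a bucket-handle is embedded, its folds hide a dense set of its own points.

\begin{lem}\label{lem:folds}
Let $X\subset\C\setminus\{0\}$ be such that $X\cup\{\infty\}$ is a bucket-handle with endpoint $\infty$. Let $O\subset D_M$ be an open set that meets $X$. Then some point of $X\cap O$ is separated from $0$ by a crosscut of $D_M$ contained in $X$.
\end{lem}
\begin{proof}
The closure of a component of $X\cap D_M$ is a proper subcontinuum, and every point of the component is an interior point of an arc in it. So each component is an open arc whose closure is a crosscut of $D_M$. Every composant meets $O$, and hence uncountably many components do. For such a component $A$, let $U_A$ be the component of $D_M\setminus A$ that does not contain $0$.

Suppose that the conclusion fails, and let $A\neq A'$ be two of these components. Then $A'$ is disjoint from $U_A$, and $A$ is disjoint from $U_{A'}$. Thus $U_A\cup A$ is a connected subset of $D_M\setminus A'$ that is not contained in $U_{A'}$, and so $U_A\cap U_{A'}=\emptyset$. We have found uncountably many disjoint non-empty open sets, which is a contradiction.
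\end{proof}

Next we find a bucket-handle inside $Y$. Set $F:=G+\kappa$. For a tract $T$, let $\chi_T(w):=\psi_T(w-\kappa)$ be the inverse of $F|_T$. Since $F$ is periodic, the sets $F(\overline T\cap\{\re w\leq\rho\})$ all lie in one compact set. We call a tract \emph{remote} if its closure avoids this compact set. Only finitely many tracts, say $k_0$, are not remote. By definition,
\begin{equation}\label{eq:remote}
\chi_T(\overline{T'}\cap P)\subset T\cap P\qquad\text{if $T$ is any tract and $T'$ is remote.}
\end{equation}
Let $\X$ be the family of all sets $X$ with the following properties:
\begin{itemize}
\item $X\cup\{\infty\}$ is a bucket-handle with endpoint $\infty$;
\item there are tracts $T_n$, remote for $n\geq1$, such that $F^n(X)\subset T_n\cap P$ for all $n\geq0$;
\item $\re F^n\to\infty$ pointwise on $X$.
\end{itemize}
The family $\X$ is invariant under translation by $2\pi i$. If $X\in\X$ lies in a remote tract, then $\chi_T(X)\in\X$ for every tract $T$, by \eqref{eq:remote}.

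The next proof is a shadowing argument of the kind used in \cite[\S3]{Rem09} and \cite[\S8]{Rem16}.

\begin{lem}\label{lem:copy}
The family $\X$ is not empty.
\end{lem}
\begin{proof}
Choose $\kappa_0<0$ so negative that $\re w-\kappa_0\geq8\pi$ on $\T$, and that $e^{\kappa_0}g$ is of disjoint type, has its Julia set in $\exp(\T)$, and has a bucket-handle among its Julia continua. Set $F_0:=G+\kappa_0$, and let $X_0$ be a lift under $\exp$ of the corresponding component of the Julia set. There are tracts $S_n$ with $F_0^n(X_0)\subset S_n$, and $\re F_0^n\to\infty$ pointwise on $X_0$ by Theorem~\ref{thm:bucket}(a). Choose $j_n\in\{0,\dots,k_0\}$ such that $T_n:=S_n+2\pi ij_n$ is remote, and write $\chi_n:=\chi_{T_n}$.

Let $x\in X_0$ and $x_n:=F_0^n(x)$. In what follows, all bounds are independent of $x$ and $n$. The sets $\overline T\cap\{\re w\leq\rho\}$ have uniformly bounded diameter. So we can pick $\hat x_n\in\overline{T_n}\cap P$ at bounded distance from $x_n$. We have
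\[ \chi_n(\hat x_{n+1})=\psi_{S_n}(\hat x_{n+1}-\kappa)+2\pi ij_n\qquad\text{and}\qquad x_n=\psi_{S_n}(x_{n+1}-\kappa_0). \]
Both arguments of $\psi_{S_n}$ have real part at least $8\pi$. Hence $|\chi_n(\hat x_{n+1})-\hat x_n|$ is bounded, by \eqref{eq:EL}. It follows from \eqref{eq:contraction} and \eqref{eq:remote} that the limits
\[ \theta_n(x):=\lim_{m\to\infty}\chi_n\circ\dots\circ\chi_{m-1}(\hat x_m) \]
exist. They satisfy $\theta_n(x)=\chi_n(\theta_{n+1}(x))\in T_n\cap P$, and $|\theta_n(x)-x_n|\leq C$ for some constant $C$.

For $x,x'\in X_0$ and every $n$, we obtain
\[ |\theta_0(x)-\theta_0(x')|\leq2^{-n}\bigl(|x_n-x_n'|+2C\bigr), \]
so $\theta_0$ is continuous. If $\theta_0(x)=\theta_0(x')$, then $\theta_n(x)=\theta_n(x')$ for all $n$. In this case $|x-x'|\leq2^{-n}|x_n-x_n'|\leq2^{1-n}C$ for all $n$, and so $x=x'$. Since $\theta_0$ moves points by a bounded amount, it extends to a homeomorphism from $X_0\cup\{\infty\}$ onto $\theta_0(X_0)\cup\{\infty\}$. Finally, $F^n\circ\theta_0=\theta_n$, and hence $\theta_0(X_0)\in\X$.
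\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hidden}]
Let $\Omega$ be the union of the sets $\exp(X)$ for $X\in\X$. Then $\emptyset\neq\Omega\subset Y\cap I(f)$, and $\overline\Omega\subset Y$. Fix $X^*\in\X$ and $x^*\in X^*$. For each integer $m\geq1$, consider the following three conditions on $z\in\overline\Omega$:
\begin{enumerate}[(i)]
\item for some $M\geq m$, a crosscut of $D_M$ contained in $\Omega$ separates $z$ from $0$;
\item $|f^n(z)|>m$ for some $n$;
\item $|f^n(z)|<|e^{x^*}|+1$ for some $n\geq m$.
\end{enumerate}
Each defines a relatively open subset of $\overline\Omega$. By Baire's theorem, it is enough to show that these subsets are dense. For (i), this follows from Lemma~\ref{lem:folds}, since $\exp$ is injective on each tract. Condition (ii) holds throughout $\Omega$.

To deal with (iii), let $x\in X\in\X$, and let $T_n$ be the tract containing $F^n(X)$. For large $n$, we have $2\leq\re(x^*-\kappa)<\re G(F^n(x))$. By Lemma~\ref{lem:translates}, there is $j\in\Z$ such that $\chi_{T_n}(x^*+2\pi ij)$ is within distance $D_0$ of $F^n(x)$. Changing $j$ by at most $k_0$, we may assume that $X^*+2\pi ij$ lies in a remote tract. By \eqref{eq:contraction}, the distance is then at most $D_0+\pi k_0$. The tracts $T_1,\dots,T_n$ are remote, so
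\[ \chi_{T_0}\circ\dots\circ\chi_{T_n}(X^*+2\pi ij)\in\X. \]
The point $x'$ of this set that corresponds to $x^*$ satisfies
\[ |x'-x|\leq2^{-n}(D_0+\pi k_0)\qquad\text{and}\qquad f^{n+1}(e^{x'})=e^{x^*}. \]
Since $n$ can be taken arbitrarily large, the points satisfying (iii) are dense.
\end{proof}

\section{Proofs of Theorems \ref{thm:parameters} and \ref{thm:main}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:parameters}]
Write $a_n(\lambda):=f_\lambda^n(\lambda)$. For small $\lambda$, we have $a_n(\lambda)\to0$. On the other hand, there is $\lambda\neq0$ with $g(\lambda)=1$, and then $a_n(\lambda)=\lambda$ for all $n$. By Vitali's theorem, $(a_n)$ is not normal on $\C\setminus\{0\}$. So it suffices to prove the second assertion.

Suppose that $(a_n)$ is not normal at $e^\kappa$. Let $f=e^\kappa g$, $Y$ and $y$ be as in Section~\ref{sec:hidden}, and set $\Delta:=D(\kappa,1)$. We first check that $Y$ moves holomorphically over $\Delta$; compare \cite[\S3]{Rem09}.

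Let $z\in Y$, and choose logarithms $w_n\in P$ of $f^n(z)$. There are unique $\psi_n\in\Psi$ with $w_n=\psi_n(w_{n+1}-\kappa)$. Let $\mu\in\Delta$. By \eqref{eq:EL}, the map $w\mapsto\psi_n(w-\mu)$ takes $\overline{D(w_{n+1},1)}$ into $\overline{D(w_n,1)}$, with Lipschitz constant at most $1/2$. Hence there is a unique sequence $(w_n^\mu)$ such that
\[ |w_n^\mu-w_n|\leq1\qquad\text{and}\qquad w_n^\mu=\psi_n(w_{n+1}^\mu-\mu). \]
It depends holomorphically on $\mu$. The point $h_\mu(z):=\exp(w_0^\mu)$ is independent of the choice of logarithms, and $h_\kappa(z)=z$. For $\lambda=e^\mu$, we have $f_\lambda^n(h_\mu(z))=\exp(w_n^\mu)$, and therefore
\begin{equation}\label{eq:motion}
|\lambda|<e^{-1}|f^n(z)|\leq|f_\lambda^n(h_\mu(z))|\leq e\,|f^n(z)|\qquad\text{for all }n\geq0.
\end{equation}
Suppose that $h_\mu(z)=h_\mu(\tilde z)$. Then we can choose the logarithms $\tilde w_n$ for $\tilde z$ such that $\tilde w_n^\mu=w_n^\mu$ for all $n$. The corresponding maps $\tilde\psi_n$ and $\psi_n$ agree at a point, and hence coincide. So $|\tilde w_0-w_0|\leq2^{-n}|\tilde w_n-w_n|\leq2^{1-n}$ for all $n$, and $\tilde z=z$.

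Thus $h_\mu$ is a holomorphic motion of $Y$. We extend it by fixing $0$ and $\infty$. By S{\l}odkowski's theorem \cite{Slo91}, each $h_\mu$ then extends to a homeomorphism of the sphere.

Now take $z=y$, fix $\psi\in\Psi$, and consider
\[ p(\mu):=\exp\psi(w_0^\mu-\mu)\qquad\text{and}\qquad q(\mu):=\exp\psi(w_0^\mu-\mu+2\pi i). \]
These holomorphic functions are nowhere equal, and $f_{e^\mu}$ maps both $p(\mu)$ and $q(\mu)$ to $h_\mu(y)$. Apply Montel's theorem to the functions $(a_n(e^\mu)-p(\mu))/(q(\mu)-p(\mu))$. We find $\mu$, arbitrarily close to $\kappa$, and $N\geq1$ such that
\[ f_\lambda^N(\lambda)=h_\mu(y),\qquad\text{where }\lambda=e^\mu. \]
By \eqref{eq:motion}, the orbit of $\lambda$ under $f_\lambda$ is unbounded and does not escape. In particular, no singular value of $f_\lambda^N$ lies in $I(f_\lambda)$.

It remains to show that $\lambda$ is shielded. Let $M>|\lambda|$. By Proposition~\ref{prop:hidden}, there are $M'$ with $f_\lambda^N(\overline{D_M})\subset h_\mu(D_{M'})$ and a crosscut $A\subset Y\cap I(f)$ of $D_{M'}$ that separates $y$ from $0$. Then $h_\mu(A)$ is a crosscut of $h_\mu(D_{M'})$ that separates $f_\lambda^N(\lambda)$ from $0=f_\lambda^N(0)$. By \eqref{eq:motion}, it consists of escaping points of $f_\lambda$ whose orbits lie in $\{|z|>|\lambda|\}$. Lemma~\ref{lem:crosscut}, applied to $f_\lambda^N$, now provides the crosscut of $D_M$ required by Definition~\ref{defn:shielded}.
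\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g_0$ be the function from Theorem~\ref{thm:bucket}(b). It is affinely equivalent to a function $g$ with $S(g)=\{0,1\}$ and $g(0)=g'(0)=0$. Affine equivalence preserves bounded slope and bounded criticality, so $g\in\NN$. For all small $\lambda_0\neq0$, the map $f_{\lambda_0}=\lambda_0g$ is of disjoint type. By Theorem~\ref{thm:rigidity}(a), it has a Julia continuum $C\cup\{\infty\}$ that is a bucket-handle, and $f_{\lambda_0}^n\to\infty$ on $C$ pointwise but not uniformly. Theorems~\ref{thm:parameters} and~\ref{thm:criterion} give a parameter $\lambda$ such that $f:=f_\lambda$ satisfies (a) and (c).

Choose $z\in C$ outside the composant of $\infty$. Any unbounded connected subset of $I(f_{\lambda_0})$ containing $z$ lies in $C$. It is dense in $C$, because its closure in the sphere is a subcontinuum containing both $z$ and $\infty$. So the iterates do not tend to infinity uniformly on such a set, and $f_{\lambda_0}$ does not have the uniform Eremenko property. By Theorem~\ref{thm:rigidity}(b), neither does $f$. In particular, $f$ is not criniferous, and (b) holds.
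\end{proof}

\end{document}
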